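\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newcommand{\R}{\mathbb{R}}
\renewcommand{\P}{\mathrm{P}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\1}{{\bf 1}}
\newcommand{\e}{\epsilon}
\newcommand{\D}{{\bf \Delta}}
\newcommand{\K}{{\rm K}}
\newcommand{\cH}{\mathscr{H}}
\newcommand{\cP}{\mathscr{P}}
\newcommand{\Capa}{\mathrm{Cap}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\diam}{\operatorname{diam}}

\newtheorem{stat}{Statement}[section]
\newtheorem{proposition}[stat]{Proposition}
\newtheorem{theorem}[stat]{Theorem}
\newtheorem{lemma}[stat]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title{\bf Hitting probabilities for stochastic heat equations
with additive noise: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Dalang, Khoshnevisan, and Nualart used capacity and Hausdorff measure to
describe the sets that are hit by the solution of a system of non-linear
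stochastic heat equations with additive white noise. We give a short proof of
their theorem and of the accompanying bounds on hitting probabilities. Away
from time zero, the solution of the linear system is the sum of a Gaussian
vector and an independent field. A hitting probability is therefore the
expected Gaussian measure of a Minkowski sum. Plancherel's theorem bounds this
measure from below, and a cover by balls bounds it from above. No two-point
density or conditional variance is needed.
\end{abstract}

\section{Introduction}

Fix $T>0$ and $d\ge1$, and let $W$ be an $\R^d$-valued space-time white noise
on $[0,T]\times[0,1]$ with independent coordinates, defined on a complete
probability space. Given a bounded Lipschitz map $b:\R^d\to\R^d$ and an
invertible $d\times d$ matrix $\sigma$, we study the system
\begin{equation}\label{eq:spde}
  \frac{\partial u}{\partial t}=\frac{\partial^2u}{\partial x^2}
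  +\sigma\dot W+b(u),\qquad u(0,\cdot)=0,
\end{equation}
with Neumann conditions at $x=0$ and $x=1$. As in \textsc{Walsh} \cite{Walsh},
its solution is the continuous adapted field that satisfies
\begin{equation}\label{eq:mild}
  u(t,x)=\int_0^t\!\!\int_0^1G_{t-r}(x,y)\,
  \bigl[\sigma W(dr\,dy)+b(u(r,y))\,dr\,dy\bigr],
\end{equation}
where $G$ is the Neumann heat kernel of $[0,1]$.

A Borel set $A\subset\R^d$ is \emph{polar} for a random field if the range of
the field almost surely misses $A$, and \emph{nonpolar} if not. Hitting
problems for the linear equation were studied by \textsc{Mueller and Tribe}
\cite{MT}, and for non-linear hyperbolic systems by \textsc{Dalang and Nualart}
\cite{DN}. Our aim is to give a simpler proof of the following theorem of
\textsc{Dalang, Khoshnevisan, and Nualart} \cite[Theorem 1.1]{DKN}.

\begin{theorem}\label{th:main}
Let $u$ solve \eqref{eq:spde}, and consider one of the following fields, with
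the indicated value of $Q$:
\begin{itemize}
  \item[\textnormal{(a)}] $(t,x)\mapsto u(t,x)$ on $]0,T]\times[0,1]$, with $Q=6$;
  \item[\textnormal{(b)}] $x\mapsto u(t,x)$ on $[0,1]$, where $t\in\,]0,T]$ is
    fixed, with $Q=2$;
  \item[\textnormal{(c)}] $t\mapsto u(t,x)$ on $]0,T]$, where $x\in[0,1]$ is
    fixed, with $Q=4$.
\end{itemize}
A Borel set $A\subset\R^d$ is nonpolar for this field if $\Capa_{d-Q}(A)>0$,
and is polar for it if $\cH_{d-Q}(A)=0$.
\end{theorem}

We also recover the quantitative version \cite[Proposition 5.2]{DKN}, with the
same exponents; see Proposition \ref{pr:final}. We do not revisit the results
of \cite{DKN} on level sets or on points in the critical dimension $d=Q$. For
the latter question, see \cite{MT,DMX}.

The proof in \cite{DKN} removes the drift by Girsanov's theorem, and so does
ours. The difference lies in the Gaussian case, which takes up most of
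\cite{DKN}. There, the lower bound rests on an estimate for the joint density of
the field at two points, and on inequalities for the energy of smoothed
measures. The upper bound rests on a linear regression in each small rectangle,
and on an extension of Garsia's lemma. The shortest earlier route that we know
goes through the Gaussian criteria of \textsc{Bierm\'e, Lacaux, and Xiao}
\cite[Theorem 2.1]{BLX} and \textsc{Xiao} \cite[Theorem 7.6]{Xiao}; see
\cite{DSS,HS} for extensions. That route needs the size of the increments and,
in addition, a lower bound on the conditional variance of one value of the field
given another. The criteria themselves are proved by a local conditioning
argument, and by a second-moment estimate for approximating random measures
followed by a passage to the limit.

Here these steps are replaced by one identity. The Neumann heat flow conserves
mass, and as a result the Gaussian solution can be written, for $t\ge t_0>0$, as
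$v(t,x)=Z+Y(t,x)$, where $Z$ is a single Gaussian vector independent of the
field $Y$. Thus $v$ hits $A$ from a parameter set $R$ exactly when $Z$ falls in
the set $A-Y(R)$, and it remains to estimate the volume of that set. This
depends only on the increments of $Y$, which are those of $v$.

The ingredients have a history. Expressing hitting problems through volumes of
Minkowski sums, and estimating these by Fourier analysis, is familiar for L\'evy
and additive L\'evy processes; see \textsc{Kesten} \cite{Kesten},
\textsc{Hawkes} \cite{Hawkes}, \textsc{Khoshnevisan, Xiao, and Zhong}
\cite{KXZ}, and \textsc{Khoshnevisan and Xiao} \cite{KX}. The use of
Plancherel's theorem for Gaussian occupation measures is that of \textsc{Berman}
\cite{Berman} and \textsc{Kahane} \cite[Chapter 18]{Kahane}. \textsc{Dalang,
Mueller, and Xiao} \cite{DMX} split off an independent Gaussian vector, with a
non-constant coefficient, to deduce polarity of points from a zero-volume
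statement; see also \cite{HLX}. \textsc{Athreya, Joseph, and Mueller} \cite{AJM}
separate a random string from its center of mass in their study of its sausage.
Our contribution is to obtain both halves of Theorem \ref{th:main} from one
exact translation, together with a direct computation of the increments.

Sections \ref{sec2} and \ref{sec3} derive the lower and upper bounds from two
hypotheses on a Gaussian field. Section \ref{sec4} checks these hypotheses for
the linear equation. Section \ref{sec5} restores $b$ and $\sigma$ and proves
Theorem \ref{th:main}. No result of \cite{DKN}, and no hitting criterion from
the literature, is used.

We end this section with notation. Let $\cP(A)$ be the set of probability
measures whose support is a compact subset of $A$, and put
\begin{equation}
  I_\beta(\mu):=\iint\K_\beta(\|a-a'\|)\,\mu(da)\,\mu(da'),\qquad
  \Capa_\beta(A):=\sup_{\mu\in\cP(A)}\frac1{I_\beta(\mu)},
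\end{equation}
where $\sup\varnothing:=0$ and
\begin{equation}
  \K_\beta(r):=\begin{cases}
    r^{-\beta}&\text{if }\beta>0,\\
    1+\log_+(1/r)&\text{if }\beta=0,\\
    1&\text{if }\beta<0.
  \end{cases}
\end{equation}
The logarithmic kernel in \cite{DKN} is $\log(N_0/r)$, with $N_0$ large. It is
comparable to ours for $r\le N_0/2$, and the two kernels give the same compactly
supported measures of finite energy. For $\beta\ge0$, the Hausdorff measure
$\cH_\beta(A)$ is the increasing limit, as $\e\downarrow0$, of
$\inf\sum_i(2r_i)^\beta$ over finite or countable covers of $A$ by open balls of
radii $r_i\le\e$. For $\beta<0$ we set $\cH_\beta(A):=\infty$. The parabolic
distance between $p=(t,x)$ and $q=(s,y)$ is
\begin{equation}
  \D(p,q):=|t-s|^{1/2}+|x-y|.
\end{equation}
The continuous paths that meet a given Borel set form an analytic set, so all
hitting probabilities below are well defined. The letters $c$ and $C$ denote
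positive finite constants that may change from line to line. They never depend
on the target set $A$, on a measure $\mu$, or on a radius $r$.

\section{Lower Bounds on Hitting Probabilities}\label{sec2}

Let $R=I\times J$ be a product of compact intervals, at most one of which is a
single point. Set $Q:=2$ if $I$ is a point, $Q:=4$ if $J$ is a point, and $Q:=6$
otherwise. Let $m$ be the uniform probability measure on $R$.

Let $\{v(p)\}_{p\in R}$ be a continuous centered Gaussian field in $\R^d$ with
i.i.d.\ coordinates, and put
$\delta(p,q):=(\E[(v_1(p)-v_1(q))^2])^{1/2}$. For $\rho>0$, write $g_\rho$ for
the density of the law $N(0,\rho^2\Id)$ on $\R^d$. In this section and the next,
we assume the following.

\begin{description}
  \item[A1.] There is a random vector $Z$, with density $g=g_\tau$ for some
    $\tau>0$, that is independent of the field $Y:=v-Z$.
  \item[A2.] For all $p,q\in R$, we have
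    $c\,\D(p,q)\le\delta(p,q)^2\le C\,\D(p,q)$.
\end{description}

Write $A-Y(R):=\{a-Y(p):a\in A,\ p\in R\}$. The field $v$ hits $A$ if and only
if $Z\in A-Y(R)$. Hence {\bf A1} and Fubini's theorem give, for every compact or
open set $A$,
\begin{equation}\label{eq:key}
  \P\{v(R)\cap A\ne\varnothing\}=\E\int_{A-Y(R)}g(z)\,dz.
\end{equation}

\begin{theorem}\label{th:LB}
For each $M>0$ there is $c>0$ such that every Borel set $A\subset[-M,M]^d$
satisfies
\begin{equation}
  \P\{v(R)\cap A\ne\varnothing\}\ge c\,\Capa_{d-Q}(A).
\end{equation}
\end{theorem}

The proof uses one elementary estimate, which covers all signs of $d-Q$.

\begin{lemma}\label{lem:kernel}
We have $\delta>0$ almost everywhere for $m\otimes m$, and for all $z\in\R^d$,
\begin{equation}\label{eq:kernel}
  \iint g_{\delta(p,q)}(z)\,m(dp)\,m(dq)\le C\,\K_{d-Q}(\|z\|).
\end{equation}
\end{lemma}

\begin{proof}
By {\bf A2}, the inequality $\delta(p,q)\le r$ forces $|t-s|\le Cr^4$ and
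$|x-y|\le Cr^2$. Thus $(m\otimes m)\{\delta\le r\}\le C\min(r^Q,1)$, which gives
the first claim. Since $e^{-w^2/2}$ and $w^de^{-w^2/2}$ are bounded for $w\ge0$,
\begin{equation}
  g_\rho(z)\le C\max(\rho,\|z\|)^{-d}
  =Cd\int_{\|z\|}^\infty\1_{\{\rho\le r\}}\,\frac{dr}{r^{d+1}}.
\end{equation}
So the left side of \eqref{eq:kernel} is at most
$C\int_{\|z\|}^\infty\min(r^Q,1)\,r^{-d-1}\,dr$. This integral is at most
$\|z\|^{Q-d}/(d-Q)$ if $d>Q$, at most $1+\log_+(1/\|z\|)$ if $d=Q$, and at most
$2$ if $d<Q$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:LB}]
Take $\mu\in\cP(A)$ with $I_{d-Q}(\mu)<\infty$; if there is none, the capacity
is zero. Let $F\subset A$ be the support of $\mu$, and let $\nu$ be the image of
$\mu\otimes m$ under $(a,p)\mapsto a-Y(p)$. This is a random probability measure
on the compact set $S:=F-Y(R)$, with Fourier transform
$\hat\nu(\xi)=\hat\mu(\xi)\int e^{-i\xi\cdot Y(p)}\,m(dp)$. Because $Y$ and $v$
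have the same increments,
\begin{equation}\label{eq:fourier}
  \E\bigl[|\hat\nu(\xi)|^2\bigr]
  =|\hat\mu(\xi)|^2\iint e^{-\delta(p,q)^2\|\xi\|^2/2}\,m(dp)\,m(dq).
\end{equation}
For $\rho>0$, the inversion formula for the Gaussian density gives
\begin{equation}
  \frac1{(2\pi)^d}\int|\hat\mu(\xi)|^2e^{-\rho^2\|\xi\|^2/2}\,d\xi
  =\iint g_\rho(a-a')\,\mu(da)\,\mu(da').
\end{equation}
Integrating \eqref{eq:fourier} in $\xi$ and using Tonelli's theorem and Lemma
\ref{lem:kernel}, we obtain $\E\int|\hat\nu(\xi)|^2\,d\xi\le C\,I_{d-Q}(\mu)$.
By Plancherel's theorem, $\nu$ almost surely has a density $f\in L^2(\R^d)$, and
$\E[\|f\|_2^2]\le C\,I_{d-Q}(\mu)$.

Now $\int g\,d\nu=\int_S fg\,dz$. The Cauchy--Schwarz inequality for the measure
$d\P\,dz$, the bound $g^2\le Cg$, and \eqref{eq:key} yield
\begin{equation}\label{eq:CS}
  \Bigl(\E\int g\,d\nu\Bigr)^2
  \le\E\bigl[\|f\|_2^2\bigr]\cdot\E\int_Sg^2\,dz
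  \le C\,I_{d-Q}(\mu)\,\P\{v(R)\cap F\ne\varnothing\}.
\end{equation}
The function $(a,p)\mapsto\E[g(a-Y(p))]$ is positive and continuous, so it is at
least some $c>0$ on $[-M,M]^d\times R$. Its integral against $\mu\otimes m$ is
$\E\int g\,d\nu$. Hence the left side of \eqref{eq:CS} is at least $c^2$. Divide
by $I_{d-Q}(\mu)$ and take the supremum over $\mu$.
\end{proof}

\section{Upper Bounds on Hitting Probabilities}\label{sec3}

We keep the setting of Section \ref{sec2}.

\begin{theorem}\label{th:UB}
There is $C<\infty$ such that every Borel set $A\subset\R^d$ satisfies
\begin{equation}
  \P\{v(R)\cap A\ne\varnothing\}\le C\,\cH_{d-Q}(A).
\end{equation}
\end{theorem}

An \emph{$r$-cell} is a closed rectangle $I'\times J'\subset R$, possibly
degenerate, with $|I'|\le r^4$ and $|J'|\le r^2$. The next lemma is Kolmogorov's
classical estimate after a change of scale.

\begin{lemma}\label{lem:osc}
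Every $r$-cell $R'$ satisfies $\E[(\diam v(R'))^d]\le Cr^d$.
\end{lemma}

\begin{proof}
Map $[0,1]^2$ onto $R'$ by a function $\psi$ that acts affinely on each
coordinate, and set $X:=r^{-1}v\circ\psi$ and $k:=d+8$. By {\bf A2} and the
equivalence of Gaussian moments,
$\|X(w)-X(w')\|_{L^k(\P)}\le C\|w-w'\|^{1/4}$, where $C$ depends on neither $r$
nor $R'$. For $n\ge-1$, let $w_n$ be the result of rounding the coordinates of
$w\in[0,1]^2$ down to multiples of $2^{-n}$; in particular $w_{-1}=0$. For
$n\ge0$, the pair $(w_n,w_{n-1})$ takes at most $4^{n+1}$ values, and
$\|w_n-w_{n-1}\|\le2^{1-n}$. By continuity,
$X(w)-X(0)=\sum_{n\ge0}(X(w_n)-X(w_{n-1}))$. Therefore
\begin{equation}
  \Bigl\|\sup_w\|X(w)-X(0)\|\Bigr\|_{L^k(\P)}
  \le C\sum_{n\ge0}4^{(n+1)/k}\,2^{-n/4}.
\end{equation}
The series converges because $k>8$, and the lemma follows because $k\ge d$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:UB}]
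We may assume $d\ge Q$. Let $B$ be an open ball of radius $r\le1$, and write $R$
as a union of at most $Cr^{-Q}$ $r$-cells $R_j$. The set $B-Y(R_j)$ lies in a
ball of radius $r+\diam v(R_j)$. Since $g$ is bounded, \eqref{eq:key} and Lemma
\ref{lem:osc} give
\begin{equation}
  \P\{v(R)\cap B\ne\varnothing\}
  \le C\sum_j\E\bigl[(r+\diam v(R_j))^d\bigr]\le Cr^{d-Q}.
\end{equation}
Sum this bound over a cover of $A$ by such balls, and take the infimum over
covers.
\end{proof}

\section{The Gaussian case}\label{sec4}

From now on, $v$ is the solution of \eqref{eq:spde} with $b=0$ and
$\sigma=\Id$:
\begin{equation}\label{eq:v}
  v(t,x)=\int_0^t\!\!\int_0^1G_{t-r}(x,y)\,W(dr\,dy).
\end{equation}
Put $\lambda_k:=\pi^2k^2$, $\phi_0:=1$, and $\phi_k(x):=\sqrt2\cos(k\pi x)$ for
$k\ge1$. The kernel has the two standard expansions
\begin{equation}\label{eq:G}
\begin{split}
  G_r(x,y)&=\sum_{k\ge0}e^{-\lambda_kr}\phi_k(x)\phi_k(y)\\
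  &=\frac1{\sqrt{4\pi r}}\sum_{n\in\mathbb Z}
  \Bigl(e^{-(x-y+2n)^2/(4r)}+e^{-(x+y+2n)^2/(4r)}\Bigr).
\end{split}
\end{equation}
The first shows that $\int_0^1G_r(x,y)\,dy=1$. Keeping one term of the second,
and comparing the first with an integral, we get
\begin{equation}\label{eq:Gbounds}
  (4\pi r)^{-1/2}e^{-(x-y)^2/(4r)}\le G_r(x,y)\le1+(\pi r)^{-1/2}.
\end{equation}

\begin{proposition}\label{pr:gauss}
Let $t_0\in\,]0,T]$. The field \eqref{eq:v} satisfies {\bf A1} and {\bf A2} on
$[t_0,T]\times[0,1]$. Consequently, Theorems \ref{th:LB} and \ref{th:UB} apply
to it on every rectangle $R\subset[t_0,T]\times[0,1]$ as in Section \ref{sec2}.
\end{proposition}

\begin{proof}
{\it Verification of {\bf A1}.} Let $Z:=W([0,t_0]\times[0,1])$, which has law
$N(0,t_0\Id)$. For $t\ge t_0$,
\begin{equation}
  \E[v_i(t,x)Z_i]=\int_0^{t_0}\!\!\int_0^1G_{t-r}(x,y)\,dy\,dr=t_0=\E[Z_i^2].
\end{equation}
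Distinct coordinates are independent, so $Z$ is uncorrelated with $v-Z$. Being
jointly Gaussian, the two are independent.

\medskip\noindent
{\it Verification of {\bf A2}.} Let $p=(t,x)$ and $q=(s,y)$, with $s\ge t_0$ and
$h:=t-s\ge0$. The isometry of the Wiener integral and the first expansion in
\eqref{eq:G} give
\begin{equation}\label{eq:var}
\begin{split}
  \delta(p,q)^2
  &=\int_0^h\|G_r(x,\cdot)\|_2^2\,dr
    +\int_0^s\|G_{r+h}(x,\cdot)-G_r(y,\cdot)\|_2^2\,dr\\
  &=h+\sum_{k\ge1}\frac1{2\lambda_k}\Bigl[(1-e^{-2\lambda_kh})\phi_k(x)^2\\
  &\hskip1.2in+(1-e^{-2\lambda_ks})
    \bigl(e^{-\lambda_kh}\phi_k(x)-\phi_k(y)\bigr)^2\Bigr].
\end{split}
\end{equation}
Let $D$ be the last expression with each factor $1-e^{-2\lambda_ks}$ replaced by
$1$. All the terms are nonnegative, so
\begin{equation}
  (1-e^{-2\pi^2t_0})\,D\le\delta(p,q)^2\le D.
\end{equation}
After this replacement, the bracket in \eqref{eq:var} equals
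\begin{equation}
  (\phi_k(x)-\phi_k(y))^2+2(1-e^{-\lambda_kh})\phi_k(x)\phi_k(y).
\end{equation}
Parseval's identity in the basis $\{\sqrt2\sin(k\pi\,\cdot)\}_{k\ge1}$, applied
to the indicator of the interval between $x$ and $y$, reads
$\sum_{k\ge1}(\phi_k(x)-\phi_k(y))^2/\lambda_k=|x-y|$. Integrating the first
series in \eqref{eq:G} term by term, which is allowed since
$\sum_{k\ge1}\lambda_k^{-1}<\infty$, we conclude that
\begin{equation}\label{eq:D}
  D=\frac{|x-y|}2+\int_0^hG_r(x,y)\,dr.
\end{equation}
(A formula of this kind for the stationary string on the line appears in
\cite{MT}.)

The upper bound in \eqref{eq:Gbounds} and $h\le T$ give $D\le C\,\D(p,q)$. If
$\sqrt h\le|x-y|$, then $D\ge|x-y|/2\ge\D(p,q)/4$. If $\sqrt h>|x-y|$, then
\eqref{eq:Gbounds} gives $G_r(x,y)\ge(4\pi eh)^{-1/2}$ for $r\in[h/2,h]$, and so
$D\ge c\sqrt h\ge c\,\D(p,q)/2$.
\end{proof}

\section{The case of additive noise}\label{sec5}

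We remove the drift as in \cite{DN,DKN}, using Girsanov's theorem in the
following form (\textsc{Da Prato and Zabczyk} \cite[Theorem 10.14]{DPZ}). Let
$\theta$ be a bounded predictable $\R^d$-valued field on $[0,T]\times[0,1]$, and
set
\begin{equation}
  N:=\iint\theta\cdot W(dt\,dx),\qquad V:=\iint\|\theta\|^2\,dt\,dx,\qquad
  L:=e^{-N-V/2}.
\end{equation}
Then $\E[L]=1$, and $\tilde W(dt\,dx):=W(dt\,dx)+\theta\,dt\,dx$ is a white
noise under the probability measure $d\tilde\P:=L\,d\P$.

\begin{proposition}\label{pr:girsanov}
There is a probability measure $\tilde\P$ under which $\sigma^{-1}u$ has the law
of the field $v$ in \eqref{eq:v}, and which has the following property. For each
$\e>0$ there are $c,C>0$ such that for all events $H$,
\begin{equation}\label{eq:holder}
  c\,\tilde\P(H)^{1+\e}\le\P(H)\le C\,\tilde\P(H)^{1/(1+\e)}.
\end{equation}
\end{proposition}

\begin{proof}
Take $\theta:=\sigma^{-1}b(u)$. By \eqref{eq:mild}, $\sigma^{-1}u$ is given by
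\eqref{eq:v} with $\tilde W$ in place of $W$, which proves the first claim. For
real $k$ we have $L^k=e^{-kN-k^2V/2}\,e^{(k^2-k)V/2}$. The first factor has mean
one and the second is bounded, so $\E[L^k]<\infty$. Now \eqref{eq:holder}
follows from H\"older's inequality, applied to $\tilde\P(H)=\E[L\1_H]$ and to
$\P(H)=\tilde\E[L^{-1}\1_H]$; for the latter, note that
$\tilde\E[L^{-k}]=\E[L^{1-k}]$.
\end{proof}

\begin{proposition}\label{pr:final}
Let $u$ solve \eqref{eq:spde}, and let $R\subset\,]0,T]\times[0,1]$ and $Q$ be
as in Section \ref{sec2}. For all $M,\e>0$ there are $c,C>0$ such that every
Borel set $A\subset[-M,M]^d$ satisfies
\begin{equation}
  c\,(\Capa_{d-Q}(A))^{1+\e}\le\P\{u(R)\cap A\ne\varnothing\}
  \le C\,(\cH_{d-Q}(A))^{1/(1+\e)}.
\end{equation}
\end{proposition}

\begin{proof}
By Proposition \ref{pr:girsanov},
\begin{equation}
  \tilde\P\{u(R)\cap A\ne\varnothing\}
  =\P\{v(R)\cap\sigma^{-1}A\ne\varnothing\}.
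\end{equation}
The set $\sigma^{-1}A$ lies in a fixed cube. An invertible linear map changes
distances by bounded factors, and hence does the same to $\Capa_{d-Q}$ and
$\cH_{d-Q}$. By Proposition \ref{pr:gauss}, the displayed probability therefore
lies between $c\,\Capa_{d-Q}(A)$ and $C\,\cH_{d-Q}(A)$. Apply
\eqref{eq:holder}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
For $n\ge2$, let $R_n$ be $[T/n,T]\times[0,1]$ in case (a), $\{t\}\times[0,1]$
in case (b), and $[T/n,T]\times\{x\}$ in case (c). In each case the union of the
$R_n$ is the parameter set, and every $R_n$ has the stated value of $Q$.

If $\Capa_{d-Q}(A)>0$, some $\mu\in\cP(A)$ has finite energy. Its support is a
compact subset of $A$ of positive capacity, and by Proposition \ref{pr:final},
$u(R_2)$ meets it with positive probability. If $\cH_{d-Q}(A)=0$, the same
proposition shows that, almost surely, $u(R_n)$ misses $A\cap[-n,n]^d$ for every
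$n$. Both sequences of sets increase with $n$, so $A$ is polar.
\end{proof}

\end{document}
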